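\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Exponential bounds for semilinear elliptic systems]{Exponential bounds for the number of solutions of semilinear elliptic systems}
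\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semilinear elliptic problem with generic data and a priori bounds has finitely many solutions, but the Sard--Smale theorem does not say how many. We prove that, in dimension $d=2,3$, the system $\eps^2\Delta u=f(x,u)+g(x)$, with $f$ analytic in $u$ and $g$ typical, has at most $\exp(C\eps^{-d})$ solutions with values in a given compact convex set. This order is optimal. The same upper bound holds for all positive solutions of the Lin--Ni--Takagi problem with a subcritical integer exponent and a typical potential. Without any genericity, we prove that the entire solutions with values in such a set form a space of finite topological entropy. The proofs combine quantitative unique continuation with Hausdorff approximations of the solution set by algebraic sets of small dimension.
\end{abstract}

\maketitle

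\section{Introduction}

This paper gives an upper bound of optimal order for the number of solutions of a singularly perturbed elliptic system. We first describe the problem and its background.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain. For $0<\eps\le1$, consider
\begin{equation}\label{eq:main}
\eps^2\Delta u=f(x,u)\quad\text{in }\Omega,\qquad u:\Omega\to\R^m,
\end{equation}
with the homogeneous Dirichlet or Neumann condition. Fix a compact convex set $\K\subset\R^m$ and numbers $0<\varrho\le1\le\Lambda$, and put
\[
\K_\varrho:=\{z\in\C^m\mid \dist(z,\K)<\varrho\}.
\]
We call $f$ \emph{admissible} if it is measurable in $x$, holomorphic in $z\in\K_\varrho$, real for real $z$, and bounded by $\Lambda$. It may depend on $\eps$, and no variational structure is assumed. By a \emph{solution} we always mean a strong solution with values in $\K$. Constants denoted by $C,c,A,\eps_0$ are positive and depend only on $d,m,\K,\varrho,\Lambda,\Omega$. The stationary Allen--Cahn, Gross--Pitaevskii and Swift--Hohenberg equations can all be written in the form \eqref{eq:main}.

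The solution set may be infinite, for instance when $\Omega$ is a ball and there is a nonradial solution of an autonomous equation. It becomes finite after a generic perturbation of the data \cite{Smale,FT,ST}. The finiteness comes from compactness, and leaves open how fast the number of solutions can grow as $\eps\to0$.

There is a natural guess. Solutions vary on the scale $\eps$, and $\Omega$ contains about $\eps^{-d}$ cubes of that size. If each cube offers a bounded number of choices, there are at most $\exp(C\eps^{-d})$ solutions. However, the solution is not rigid in any one cube. Spikes and layers can be displaced at an exponentially small cost, so distinct solutions may be extremely close to one another.

Our first result confirms the guess in dimensions two and three. The perturbations we use are the entire functions
\begin{equation}\label{eq:ga}
g_a(x):=\sum_{\alpha\in\mathbb N^d}a_\alpha\frac{x^\alpha}{\alpha!},\qquad a_\alpha\in[-t,t]^m\ \text{independent and uniformly distributed}.
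\end{equation}
The amplitude $t$ can be fixed, or as small as $e^{-1/\eps}$.

\begin{theoremintro}[Exponential bound for typical data]\label{thm:A}
Let $d\in\{2,3\}$, let $f$ be admissible, $0<\eps<\eps_0$ and $e^{-1/\eps}\le t\le1$. With probability at least $1-e^{-1/\eps}$, the Dirichlet or Neumann problem for
\[
\eps^2\Delta u=f(x,u)+g_a(x)\quad\text{in }\Omega
\]
has the following properties:
\begin{enumerate}[(i)]
\item every solution is nondegenerate;
\item the number of solutions is at most $\exp(C\eps^{-d})$.
\end{enumerate}
\end{theoremintro}

The order in (ii) is optimal: Example~\ref{ex:sharp} has at least $\exp(c\eps^{-d})$ solutions for every small perturbation. If $t$ and a sequence $\eps_j\le1/j$ are fixed, the Borel--Cantelli lemma shows that almost every $g_a$ satisfies (i) and (ii) for all large $j$.

Behind Theorem~\ref{thm:A} lies a statement that needs no genericity. Write $\cN(S,\eta)$ for the least number of sets of diameter at most $\eta$ that cover a metric space $S$, and $\cN_\infty$ when the metric is the supremum norm. Let $X$ be the set of solutions of $\Delta u=f(x,u)$ on all of $\R^d$, and set
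\[
h(X):=\sup_{\eta>0}\ \limsup_{L\to\infty}\ L^{-d}\log\cN_\infty\big(X|_{[0,L]^d},\eta\big).
\]
If $f$ is autonomous or $\Z^d$--periodic in $x$, this is the topological entropy of the action of translations on $X$.

\begin{theoremintro}[Finite entropy]\label{thm:B}
Let $d\in\{2,3\}$ and let $f$ be admissible on $\R^d$. Then $h(X)\le C$. More precisely, for $0<\eta<1/2$ and $L\ge C(\log\frac1\eta)^{23}$,
\[
\log\cN_\infty\big(X|_{[0,L]^d},\eta\big)\le CL^d.
\]
\end{theoremintro}

The set $X$ consists of equilibria of a parabolic system. For attractors of dissipative systems of this kind, Collet--Eckmann \cite{CE} and Zelik \cite{Zelik} proved bounds of the form $CL^d\log\frac1\eta$, which are optimal for the whole attractor. The point of Theorem~\ref{thm:B} is that on the equilibria the bound does not depend on $\eta$. Ellipticity and analyticity alone do not imply this. Holomorphic maps $\C\to\C P^1$ with a given bound on the derivative form a space of positive mean dimension, and hence of infinite entropy \cite{Gromov}.

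For $d=1$ and periodic coefficients, finiteness of the entropy is elementary, because the equation defines a Lipschitz dynamical system. Counting solutions is then close to counting periodic orbits. For that problem see Artin--Mazur \cite{AM} and Kaloshin--Hunt \cite{KH}, and see \cite{AFMT} for one--dimensional lattices. For $d\ge2$ the Cauchy problem is ill posed and this reduction is lost. We know of no earlier proof of either theorem for $d\ge 2$.

\subsection{Coverings of analytic sets}
On a region of volume $\mathsf v$, the equation $\Delta u=f(x,u)$ reduces to an analytic system in about $\mathsf v$ unknowns. Bourgain and Klein \cite{BKl} proved that, for $d\le3$, the density of states of a Schr\"odinger operator with bounded potential is log--H\"older continuous. A version of their estimate for systems shows that only a fraction $(\log\frac1\eta)^{-c}$ of the singular values of the reduced system lie below $\eta$. This is not yet enough. Refining a cover from scale $\eta$ to scale $\eta^2$ by volume counting costs $\log\frac1\eta$ for each small singular value, and the resulting series diverges.

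We lower the cost per small singular value to $\log\log\frac1\eta$. In a ball of radius $\eta$ we eliminate the other directions and replace the remaining equations by Taylor polynomials of degree $(\log\frac1\eta)^C$. Applying the spectral estimate again, at a much finer scale, we place the solutions near algebraic sets whose dimension is so small that covering them costs essentially only their B\'ezout number. The costs are now summable over the scales $\eta,\eta^8,\eta^{64},\dots$

The use of Taylor polynomials to estimate the entropy of analytic maps is due to Yomdin \cite{Yomdin}. Replacing a set by a Hausdorff--close set of small dimension is the technique of approximate definable choice \cite[Thm.~4.10]{YC}, for which Lerario, Rizzi and Tiberio \cite{LRT} obtained degree bounds independent of the number of variables. We need the same kind of control, and prove directly the version that we use (Proposition~\ref{prop:cover}).

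\subsection{Application to the Lin--Ni--Takagi problem}
A much studied instance of \eqref{eq:main} is
\begin{equation}\label{eq:LNT}
\eps^2\Delta u-W(x)u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
introduced for $W=1$ in \cite{LNT}. For $W=1$ and subcritical $p$, Lin, Ni and Wei \cite{LNW} constructed solutions with any number of interior spikes up to $c(\eps|\log\eps|)^{-d}$. Ao, Wei and Zeng \cite{AWZ} reached the optimal number $c\eps^{-d}$. Exact counts are known within special families of solutions \cite{GN}. The next result bounds the number of all positive solutions, with no restriction on energy, Morse index or shape.

\begin{theoremintro}[Positive solutions]\label{thm:C}
Let $p\ge2$ be an integer, and let $d=2$, or $d=3$ and $p\le4$. There are $t_0,\eps_0,C>0$, depending only on $\Omega$ and $p$, with the following property. Let $0<\eps<\eps_0$, $e^{-1/\eps}\le t\le t_0$ and $W=1+g_a$. With probability at least $1-e^{-1/\eps}$, problem \eqref{eq:LNT} has at most $\exp(C\eps^{-d})$ classical solutions, and all of them are nondegenerate.
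\end{theoremintro}

\begin{remark}[Limits of the results]\label{rem:limits}
For $d\ge4$ we obtain Theorem~\ref{thm:A} only with the bound $\exp(C\eps^{-d}\log\frac1\eps)$, and we do not obtain Theorem~\ref{thm:B}. For an unperturbed problem with $d\le3$, such as \eqref{eq:LNT} with $W=1$, Theorem~\ref{thm:count} gives the bound $\exp(C\eps^{-d})$ for those solutions whose linearization has an inverse of norm at most $\exp(\exp(\eps^{-1/335}))$. It says nothing about the others. Noninteger exponents $p$ are not covered, because $u^p$ is then not analytic at $0$.
\end{remark}

\section{Coverings of analytic sets}\label{sec:cover}

\subsection{Notation and standard facts}
In this section all norms are Euclidean. For a real linear map $A$ and $\sigma>0$, let $\cork_\sigma A$ be the least codimension of a subspace of the source on which $|A\xi|\ge\sigma|\xi|$. It equals the number of eigenvalues of $(A^\top A)^{1/2}$ smaller than $\sigma$. Clearly
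\begin{equation}\label{eq:pert}
\|A-A'\|\le\sigma/2\quad\Longrightarrow\quad \cork_{\sigma/2}A'\le\cork_\sigma A.
\end{equation}

\subsubsection{Cauchy estimates}
If $F$ is holomorphic and $|F|\le M$ on $B(z,r)\subset\C^n$, then $\|DF(z)\|\le M/r$ and $\|D^2F(z)\|\le4M/r^2$. The homogeneous term of degree $j$ of its Taylor series at $z$ is bounded by $M(|\xi|/r)^j$. These bounds follow by restriction to complex lines and do not depend on $n$.

\subsubsection{Inverse functions}\label{sec:ift}
If $\Theta$ is a real or complex $C^1$ map with $\|D\Theta-I\|\le1/2$ on $B(0,r)$, then $\Theta$ is injective, its inverse is $2$--Lipschitz, and its image contains $B(\Theta(0),r/2)$.

\subsubsection{Milnor's bound}
The common zero set in $\R^k$, $k\ge1$, of any number of polynomials of degree at most $D$ has at most $D(2D-1)^{k-1}\le(2D)^k$ connected components \cite{Milnor}.

\subsection{Two elementary lemmas}
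The first lemma is Vitushkin's covering argument (see \cite{YC}), with the dependence on the dimension kept explicit.

\begin{lemma}\label{lem:vit}
Let $Z\subset\R^k$ be the common zero set of polynomials of degree at most $D$, and suppose that $Z$ is a smooth manifold of dimension at most $l$. For $0<\eta\le1/2$, the set $Z\cap B(0,1/2)$ is covered by at most $(4D)^k(6/\eta)^l$ closed cubes of side $\eta$.
\end{lemma}

\begin{proof}
Take a cubical grid of mesh $\eta$, and call \emph{flats} the affine hulls of the faces of its cubes. The projection of $Z$ to any $l+1$ coordinates has measure zero. After translating the grid, we may therefore assume that $Z$ misses all flats of codimension greater than $l$.

Let $Q$ be a closed cube of the grid that meets $Z\cap B(0,1/2)$. Then $Q\subset[-1,1]^k$. Choose a face $F$ of $Q$, possibly $Q$ itself, of least dimension among those that meet $Z$, and let $i\le l$ be its codimension. The relative boundary of $F$ misses $Z$. So the relative interior of $F$ contains a whole connected component of the intersection of $Z$ with the flat of $F$. Each such component is obtained from at most $2^i$ cubes. At most $\binom ki(3/\eta)^i$ flats of codimension $i$ meet $[-1,1]^k$. By Milnor's bound, the number of cubes is at most
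\[
\sum_{i\le l}\binom ki(6/\eta)^i(2D)^k\le(4D)^k(6/\eta)^l.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
Let $A:\R^j\to\R^n$ satisfy $|A\xi|\ge\sigma|\xi|$ for all $\xi$. There is a set $I$ of $j$ rows such that $|A_I\xi|\ge(\sigma/n)|\xi|$ for all $\xi$.
\end{lemma}

\begin{proof}
Choose $I$ to maximize $|\det A_I|$. By Cramer's rule, each row of $A$ is a combination of the rows of $A_I$ with coefficients in $[-1,1]$. Hence $|A\xi|\le\sqrt{nj}\,|A_I\xi|$, and $j\le n$.
\end{proof}

\subsection{Hausdorff approximation of almost zeros}
The next estimate involves two coranks, $k$ at a coarse level and $l$ at a fine level. The power of $1/\eta$ is only $l$, while $k$ is the exponent of a logarithm.

\begin{proposition}\label{prop:cover}
Let $\Phi$ be a holomorphic map from the unit ball of $\C^n$ to $\C^n$, real on real points, with $|\Phi|\le1$. Let $\sigma,\tau,\eta\in(0,1)$ and
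\[
\delta:=\Big(\frac{\sigma\tau\eta}{100\,n}\Big)^5.
\]
Let $0\in S\subset\R^n$, and suppose that $\cork_\sigma D\Phi(0)\le k$ and that every $z\in S$ satisfies
\[
|z|\le\sigma/256,\qquad|\Phi(z)|\le\delta,\qquad\cork_\tau D\Phi(z)\le l,
\]
where $k,l$ are nonnegative integers. Then
\[
\cN(S,\eta)\le\Big(8n\log\frac1\delta\Big)^k\Big(\frac{60n}{\eta}\Big)^l.
\]
\end{proposition}

\begin{proof}
On $B(0,1/2)$ we have $\|D\Phi\|\le2$ and $\|D^2\Phi\|\le16$.

\emph{Step 1: reduction to at most $k$ variables.} Let $E\subset\R^n$ be spanned by the right singular vectors of $D\Phi(0)$ with singular value less than $\sigma$, and let $\Pi$ be the orthogonal projection onto $E$. Then $\dim E\le k$, and there is a real matrix $B_0$ with $B_0D\Phi(0)=I-\Pi$ and $\|B_0\|\le1/\sigma$. The map
\[
\Theta(z):=\Pi z+B_0\big(\Phi(z)-\Phi(0)\big)
\]
satisfies $\Theta(0)=0$ and $\|D\Theta-I\|\le1/2$ on $B(0,\sigma/32)$. By \S\ref{sec:ift}, the map $\psi(x):=\Theta^{-1}(\sigma x/64)$ is defined and holomorphic on the unit ball of $E\otimes\C$. It is real on real points and $(\sigma/32)$--Lipschitz, and $|D\psi(x)\xi|\ge(\sigma/96)|\xi|$.

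Put $F:=\Phi\circ\psi$. For $z\in S$ put $x_z:=64\,\Pi z/\sigma$, so that $|x_z|\le1/4$. Since $|\Theta(z)-\Pi z|\le2\delta/\sigma$, we have
\begin{equation}\label{eq:psi}
|z-\psi(x_z)|\le4\delta/\sigma.
\end{equation}
Consequently $|F(x_z)|\le9\delta/\sigma$ and $\|D\Phi(\psi(x_z))-D\Phi(z)\|\le64\delta/\sigma\le\tau/2$. By \eqref{eq:pert} and the lower bound on $D\psi$, we get $\cork_{\sigma\tau/192}DF(x_z)\le l$.

\emph{Step 2: polynomial approximation.} Let $D:=\lceil\log_2\frac1\delta\rceil\le2\log\frac1\delta$, and let $H$ be the Taylor polynomial of $F$ of degree $D$ at $0$. On $B(0,1/2)$ we have $|F-H|\le2^{-D}\le\delta$. Hence $\|DF-DH\|\le4\delta$ for $|x|\le1/4$, and $\|D^2H\|\le512$ for $|x|\le3/8$. It follows that
\[
|H(x_z)|\le10\delta/\sigma,\qquad\cork_{\sigma\tau/384}DH(x_z)\le l\qquad(z\in S).
\]

\emph{Step 3: algebraic sets of dimension at most $l$.} Let $j:=\max\{\dim E-l,0\}$. If $j=0$, put $Z_\emptyset:=E$. Otherwise, for each $I\subset\{1,\dots,n\}$ with $j$ elements, use Sard's theorem to choose a regular value $c_I$ of $H_I:E\to\R^j$ with $|c_I|\le\delta$, and put
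\[
Z_I:=\{x\in E\mid H_I(x)=c_I\}.
\]
In both cases we have at most $n^k$ smooth algebraic sets of dimension at most $l$. We claim that each $x_z$ lies within $\eta/100$ of one of them.

This is clear if $j=0$. Otherwise let $\gamma:=\sigma\tau/(384n)$. By Step 2 and Lemma~\ref{lem:rows}, there are a $j$--dimensional subspace $E'\subset E$ and a set $I$ such that $A:=DH_I(x_z)|_{E'}$ is invertible and $\|A^{-1}\|\le1/\gamma$. We apply \S\ref{sec:ift} to $\xi\mapsto A^{-1}H_I(x_z+\xi)$ on the ball of radius $\gamma/1024$ in $E'$. The choice of $\delta$ gives
\[
|c_I-H_I(x_z)|\le11\delta/\sigma<\gamma^2/2048.
\]
Hence $x_z+\xi\in Z_I$ for some $\xi$ with $|\xi|\le22\delta/(\sigma\gamma)\le\eta/100$, as claimed.

\emph{Step 4: counting.} Cover each $Z_I\cap B(0,1/2)$ by cubes of side $\eta/(10n)$, using Lemma~\ref{lem:vit}. In total there are at most $(4nD)^k(60n/\eta)^l$ cubes. Assign to each $z\in S$ a cube within $\eta/100$ of $x_z$. If $z$ and $z'$ receive the same cube, then $|x_z-x_{z'}|\le\eta/8$, and \eqref{eq:psi} gives $|z-z'|\le8\delta/\sigma+\eta/256\le\eta$.
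\end{proof}

\section{Almost solutions of linear systems}\label{sec:linear}

This section adapts the argument of Bourgain and Klein \cite{BKl} to matrix potentials that need not be symmetric. The idea of that argument is that $CN^{d-1}$ linear conditions force a solution to be very small near a point, and that unique continuation limits how small it can be. We give complete proofs, since \cite{BKl} treats scalar operators.

Throughout the section, $V$ is a measurable function with values in the real $m\times m$ matrices, and $\|V(x)\|\le M$ for some $M\ge1$. Constants depend only on $d,m,M$. We write $B_s:=B(0,s)$ and $\rho:=(2M)^{-1/2}$. The first Dirichlet eigenvalue of $B_s$ is at least $s^{-2}$, so
\begin{equation}\label{eq:poinc}
\|v\|_{L^2(B_s)}\le s^2\|\Delta v\|_{L^2(B_s)}\qquad\text{for }v\in H^1_0(B_s).
\end{equation}

\subsection{Solutions in a small ball}
The proof of the next lemma uses the Gram determinant method developed for spaces of harmonic functions \cite{Li,CM,LW}.

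\begin{lemma}\label{lem:small}
Let $\mathcal H:=\{v\in L^2(B_\rho;\R^m)\mid\Delta v=Vv\}$. For every integer $N\ge1$ there is a subspace $W\subset\mathcal H$ of dimension at most $CN^{d-1}$ such that
\[
\|v\|_{L^2(B_{\rho/2})}\le e^{-N}\|v\|_{L^2(B_\rho)}\qquad\text{for all }v\in\mathcal H\text{ orthogonal to }W.
\]
\end{lemma}

\begin{proof}
The space $\mathcal H$ is closed, its elements are $C^1$ in $B_\rho$, and the restriction map $\mathcal H\to L^2(B_{\rho/2})$ is compact. Let $W$ be spanned by the singular vectors of this map with singular value at least $e^{-N}$. We must bound $k:=\dim W$.

Let $\Gamma(s)$ be the Gram matrix in $L^2(B_s)$ of a fixed basis of $W$. It is positive definite for $\rho/2\le s\le\rho$, and
\begin{equation}\label{eq:gram}
\log\det\Gamma(\rho)-\log\det\Gamma(\rho/2)\le2kN.
\end{equation}
For $s<\rho$, the derivative of $\log\det\Gamma(s)$ is the trace on $W$ of the form $\|v\|^2_{L^2(\partial B_s)}$ with respect to the form $\|v\|^2_{L^2(B_s)}$.

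Put $J:=12N$. Suppose that the components of $v\in W$ are orthogonal on $\partial B_s$ to all spherical harmonics of degree less than $J$. This amounts to $k_J\le CJ^{d-1}$ linear conditions. Let $\tilde v$ be harmonic in $B_s$ with the same boundary values as $v$. By \eqref{eq:poinc}, $\|v-\tilde v\|_{L^2(B_s)}\le\frac12\|v\|_{L^2(B_s)}$. Expanding $\tilde v$ in homogeneous harmonic polynomials, we obtain
\[
\|v\|^2_{L^2(B_s)}\le4\|\tilde v\|^2_{L^2(B_s)}\le\frac{2s}{J}\|v\|^2_{L^2(\partial B_s)}.
\]
Thus the trace is at least $(k-k_J)J/(2s)$. Integrating from $\rho/2$ to $\rho$ and using \eqref{eq:gram}, we find $6(\log2)(k-k_J)\le2k$. Hence $k\le2k_J$.
\end{proof}

\subsection{Propagation to a large ball}
We use the following Carleman estimate of Bourgain and Kenig \cite[Lemma 3.15]{BKe}. There are constants $C_1,C_2,C_3\ge1$, depending only on $d$, and a function $\mathsf w$ on $(0,10)$ with $s/C_1\le\mathsf w(s)\le C_1s$, such that
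\begin{equation}\label{eq:carleman}
\alpha^3\int\mathsf w(|x|)^{-1-2\alpha}\varphi^2\le C_3\int\mathsf w(|x|)^{2-2\alpha}(\Delta\varphi)^2
\end{equation}
for all $\alpha>C_2$ and all real $\varphi\in C_c^\infty(B_{10}\setminus\{0\})$. By density and summation over components, it also holds for vector--valued $H^2$ functions with compact support in $B_{10}\setminus\{0\}$.

\begin{proposition}\label{prop:ucp}
Let $d\in\{2,3\}$. There are $A_0,r_0\ge2$ with the following property. Let $r\ge r_0$, and let $V$ be defined on $B:=B_{A_0r}$. The space $\{v\in L^\infty(B;\R^m)\mid\Delta v\in L^\infty\}$ has a linear subspace $\mathcal W$ of codimension at most $Cr^{d-1/5}$ on which
\begin{equation}\label{eq:ucp}
\|v\|_{L^\infty([-r,r]^d)}\le\tfrac14\|v\|_{L^\infty(B)}+e^{r^2}\|\Delta v-Vv\|_{L^\infty(B)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $R:=6C_1^2r$, $A_0:=18C_1^2$ and $N:=\lceil r^{7/5}\rceil$. Thus $B=B_{3R}$. Given $v$, write $\zeta:=\Delta v-Vv$. By \eqref{eq:poinc} and a Neumann series, there is a unique $v_0\in H^1_0(B_\rho)$ with $\Delta v_0-Vv_0=\zeta$, and $\|v_0\|_{L^2(B_\rho)}\le\|\zeta\|_{L^2(B_\rho)}$. Define $\mathcal W$ by requiring that $v-v_0\in\mathcal H$ be orthogonal to the space $W$ of Lemma~\ref{lem:small}. Its codimension is at most
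\[
Cr^{7(d-1)/5}\le Cr^{d-1/5}.
\]
This inequality is the reason for the assumption $d\le3$.

Suppose that $v\in\mathcal W$ violates \eqref{eq:ucp}, and normalize $\|v\|_{L^\infty(B)}=1$. Then $\|\zeta\|_\infty\le e^{-r^2}$, and $|v|>1/4$ at some point of $[-r,r]^d$. Interior estimates give $|\nabla v|\le C$ on $B_{2R}$, so that
\begin{equation}\label{eq:mass}
\|v\|_{L^2(B_{3r})}\ge c.
\end{equation}
On the other hand, Lemma~\ref{lem:small} gives $\|v\|_{L^2(B_{\rho/2})}\le Ce^{-N}$. By Caccioppoli's inequality,
\begin{equation}\label{eq:tiny}
\|v\|_{H^1(B_{\rho/4})}\le Ce^{-N}.
\end{equation}

Let $\chi$ be a cutoff function supported in $\{\rho/8\le|x|\le2R\}$, equal to $1$ on $\{\rho/4\le|x|\le R\}$, with $\|\chi\|_{C^2}\le C$. Put $\varpi(x):=\mathsf w(|x|/R)$. On the support of $\chi$ we have $c/r\le\varpi\le2C_1$. After rescaling, \eqref{eq:carleman} gives
\[
\alpha^3\int\varpi^{-2\alpha}|\chi v|^2\le CR^4\int\varpi^{-2\alpha}\big|V\chi v+\chi\zeta+[\Delta,\chi]v\big|^2.
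\]
Take $\alpha:=C_4R^{4/3}$, with $C_4$ so large that the term containing $V$ is absorbed on the left. We have $\varpi\le1/(2C_1)$ for $|x|\le3r$, and $\varpi\ge1/C_1$ for $|x|\ge R$. The commutator is supported in $\{|x|\le\rho/4\}\cup\{R\le|x|\le2R\}$. Dividing by $(2C_1)^{2\alpha}$ and using \eqref{eq:tiny}, we get
\[
\|v\|^2_{L^2(B_{3r}\setminus B_{\rho/4})}\le Cr^d4^{-\alpha}+(Cr)^{2\alpha}\big(r^de^{-2r^2}+e^{-2N}\big).
\]
Since $r^{4/3}\log r=o(r^{7/5})$, the right side tends to $0$ as $r\to\infty$. For large $r$ this contradicts \eqref{eq:mass} and \eqref{eq:tiny}.
\end{proof}

\section{Exponential bounds}\label{sec:bounds}

From now on we put $L:=1/\eps$ and rescale \eqref{eq:main} to $\Delta u=f(x,u)$ on $L\Omega$. The rescaled nonlinearity is again admissible.

\subsection{Preliminary constructions}
Put $G(x,z):=z-f(x,z)$, and write $G(u)$ for the function $x\mapsto G(x,u(x))$. The equation becomes $(1-\Delta)u=G(u)$. Fix $M\ge1$ that bounds $|G|$, $\|\partial_zG\|$ and $\|\partial_zf\|$ on the convex set $\K_{\varrho/2}$.

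We now perform a Lyapunov--Schmidt reduction to local averages, which play the role of the determining volume elements of \cite{JT}.

\begin{construction}\label{con:red}
We consider an open set $U$, its size $\ell\ge1$, and an operator $T$ on $L^\infty(U)$, in one of two cases.
\begin{enumerate}[(a)]
\item $U$ is an open cube of side $\ell$ with vertices in $\Z^d$ and edges parallel to the axes. Here $T\varphi:=(\mathcal G*(\mathbf 1_U\varphi))|_U$, where $\mathcal G$ is the decaying fundamental solution of $1-\Delta$.
\item $U=\ell\Omega$, and $T:=(1-\Delta)^{-1}$ with the given boundary condition.
\end{enumerate}
In both cases,
\begin{equation}\label{eq:T}
(1-\Delta)T\varphi=\varphi\ \text{ in }U,\qquad\|T\varphi\|_\infty\le\|\varphi\|_\infty,\qquad\Lip(T\varphi)\le C\|\varphi\|_\infty,
\end{equation}
with $C$ independent of $\ell$. In case (a) this holds because $\mathcal G>0$, $\int\mathcal G=1$ and $\nabla\mathcal G\in L^1$. In case (b) it follows from the maximum principle and the local $W^{2,q}$ estimates up to the boundary \cite{ADN}. Indeed, the domains $\ell\Omega$ are uniformly smooth, and their inner metrics are uniformly equivalent to the Euclidean one.

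Let $h$ be the reciprocal of a large integer. A \emph{cell} is a nonempty intersection of $U$ with an open cube of the grid $h\Z^d$. Let $Y\simeq\R^n$ be the space of $\R^m$--valued functions that are constant on cells, and let $P$ be the projection onto $Y$ given by averaging over cells. By \eqref{eq:T}, we can choose $h$ so that
\begin{equation}\label{eq:h}
M\,\|(1-P)T\|_{L^\infty\to L^\infty}\le\varrho/4\le1/4.
\end{equation}
The proof of Lemma~\ref{lem:interior} imposes two more upper bounds on $h$, also independent of $\ell$. With $h$ fixed, we have $n\le C\ell^d$. For $w\ge1$, at most $Cw\ell^{d-1}$ cells come within distance $w$ of $\partial U$.

Let $y\in Y\otimes\C$ have values in $\K_{\varrho/4}$. By \eqref{eq:h} and the contraction principle, the equation
\[
q=(1-P)TG(y+q)
\]
has a unique solution with $\|q\|_\infty\le\varrho/4$. Define
\[
\Psi(y):=y+q,\qquad\Phi(y):=y-PTG(\Psi(y))=\Psi(y)-TG(\Psi(y)).
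\]
The Picard iterates converge uniformly, so $\Psi$ and $\Phi$ are holomorphic. They are real on real points and bounded by $C$ in the supremum norm, and $\Psi$ is $2$--Lipschitz in that norm.

For $w\ge0$, let $U_w:=\{x\in U\mid\dist(x,\partial U)>w\}$. Let $\Phi_w$ agree with $\Phi$ on the cells that meet $U_w$, and vanish on the other cells. Note that $\Phi_0=\Phi$. For $y_0\in Y$ with values in $\K$, put
\begin{equation}\label{eq:normal}
\widetilde\Phi(z):=\frac{1}{C_0\sqrt n}\,\Phi_w\Big(y_0+\frac\varrho4z\Big).
\end{equation}
For a suitable constant $C_0$, this map is holomorphic and bounded by $1$ on the Euclidean unit ball of $\C^n$.
\end{construction}

If $u$ has values in $\K$, so does $Pu$, by convexity. In case (b), a solution of the boundary value problem satisfies $u=TG(u)$. By \eqref{eq:h} and uniqueness of $q$, it therefore satisfies
\begin{equation}\label{eq:zero}
u=\Psi(Pu),\qquad\Phi(Pu)=0.
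\end{equation}
In case (a), the same holds up to an error that decays away from the boundary.

\begin{lemma}\label{lem:interior}
In case (a), let $u$ be a solution on the $1$--neighbourhood of $U$, and put $\omega(x):=e^{-\dist(x,\partial U)/2}$. Then
\[
|u-\Psi(Pu)|+|\Phi(Pu)|\le C\omega\quad\text{on }U.
\]
\end{lemma}

\begin{proof}
The function $b:=u-TG(u)$ is bounded by $C$ and solves $(1-\Delta)b=0$ in $U$. Compare its components with $C\sum_Fe^{-\dist(x,F)}$, where $F$ runs over the $2d$ facets of $U$. This gives $|b|\le C\omega$.

Next, $\omega(x')\le e^{|x-x'|/2}\omega(x)$ and $\int(\mathcal G+|\nabla\mathcal G|)e^{|x|/2}<\infty$. Hence $|\varphi|\le\omega$ implies $|T\varphi|\le C\omega$ and $|(1-P)T\varphi|\le Ch\omega$. Interior estimates also give $|\nabla u|\le C$ on $U$. We take $h$ so small that $|(1-P)T\varphi|\le\omega/(2M)$ whenever $|\varphi|\le\omega$, and that $\|(1-P)u\|_\infty\le\varrho/4$.

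With $y:=Pu$, we have
\begin{align*}
u-\Psi(y)&=(1-P)T\big(G(u)-G(\Psi(y))\big)+(1-P)b,\\
\Phi(y)&=PT\big(G(u)-G(\Psi(y))\big)+Pb.
\end{align*}
In the norm $\|\cdot/\omega\|_\infty$, the first term on the right of the first identity is at most half the left side. Thus $|u-\Psi(y)|\le C\omega$. The second identity then bounds $\Phi(y)$.
\end{proof}

We next linearize the construction. Let $y\in Y$ have values in $\K$, let $\xi\in Y$, and set
\[
V:=\partial_zf(\cdot,\Psi(y)),\qquad\dot u:=D\Psi(y)\xi,\qquad v:=T\big((I-V)\dot u\big).
\]
Differentiating the definitions and using \eqref{eq:T} and \eqref{eq:h}, we obtain
\begin{gather}
P\dot u=\xi,\qquad\|\dot u-\xi\|_\infty\le\tfrac14\|\dot u\|_\infty,\label{eq:lin1}\\
\dot u=v+D\Phi(y)\xi,\qquad\Delta v-Vv=-(I-V)D\Phi(y)\xi.\label{eq:lin2}
\end{gather}

\begin{lemma}[Few small singular values]\label{lem:corank}
Let $d\in\{2,3\}$, $w\ge0$ and $r\ge r_0$, and let $y\in Y$ have values in $\K$. In both cases of Construction~\ref{con:red}, there is a subspace of $Y$ of codimension at most
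\begin{equation}\label{eq:codim}
C\big(r^{-1/5}\ell^d+(w+r)\ell^{d-1}\big)
\end{equation}
on which $\|\xi\|_\infty\le Ce^{r^2}\|D\Phi_w(y)\xi\|_\infty$. In particular, if $Cn\le e^{r^2}$, then $\cork_{\exp(-2r^2)}D\widetilde\Phi$ is bounded by \eqref{eq:codim} at the point corresponding to $y$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of $x\in r\Z^d$ with $B(x,A_0r)\subset U_w$. It has at most $C(\ell/r)^d$ elements. Call a cell \emph{inner} if it lies in $x+[-r,r]^d$ for some $x\in\mathcal Z$. Every other cell lies within distance $w+Cr$ of $\partial U$.

We require that $\xi$ vanish on the cells that are not inner. For each $x\in\mathcal Z$, we also require that the restriction of $v$ to $B(x,A_0r)$ belong to the subspace given by Proposition~\ref{prop:ucp}. These conditions are linear in $\xi$, and their number is bounded by \eqref{eq:codim}.

Let $\xi$ satisfy them, and put $\theta:=\|D\Phi_w(y)\xi\|_\infty$. By \eqref{eq:lin2}, we have $|\dot u-v|\le\theta$ and $|\Delta v-Vv|\le M\theta$ on $U_w$. On an inner cell, \eqref{eq:ucp} therefore gives
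\[
|\dot u|\le\theta+\tfrac14\big(\|\dot u\|_\infty+\theta\big)+Me^{r^2}\theta.
\]
On the other cells, $|\dot u|\le\frac14\|\dot u\|_\infty$ by \eqref{eq:lin1}. Hence $\|\xi\|_\infty\le\|\dot u\|_\infty\le Ce^{r^2}\theta$. Passing to Euclidean norms and to the normalization \eqref{eq:normal} costs a factor of at most $Cn$.
\end{proof}

\subsection{Exponential bounds: the case of entire solutions}
In this subsection $d\in\{2,3\}$. We work with the scales
\[
\eta_r:=e^{-r^3}.
\]
The main step shows that the cost of passing from $\eta_r$ to $\eta_{2r}$, per unit volume, is a negative power of $r$.

\begin{proposition}\label{prop:step}
There is an integer $r_1\ge r_0$ with the following property. Let $r\ge r_1$ be an integer, and let $U$ be a cube as in case (a), of side $R:=r^{64}$. Let $\cS$ be a set of solutions on the $1$--neighbourhood of $U$ such that $P\cS$ has diameter at most $\eta_r$ in the supremum norm. Then
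\[
\cN_\infty(P\cS,\eta_{2r})\le\exp\big(r^{-1/6}R^d\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\cS$ is nonempty. Put $s:=r^{16}$ and $w:=s^3$, so that $R=s^4$. Choose $y_0\in P\cS$. We apply Proposition~\ref{prop:cover} to the map \eqref{eq:normal}, with
\[
S:=\frac4\varrho(P\cS-y_0),\qquad\sigma:=e^{-2r^2},\qquad\tau:=e^{-2s^2},\qquad\eta:=\eta_{2r}.
\]
Since $n\le Cr^{64d}$, the following statements hold for large $r$.
\begin{enumerate}[(i)]
\item Every $z\in S$ satisfies $|z|\le C\sqrt n\,e^{-r^3}\le\sigma/256$.
\item We have $\delta\ge e^{-11s^2}$. By Lemma~\ref{lem:interior}, $|\widetilde\Phi|\le Ce^{-s^3/2}\le\delta$ on $S$.
\item By Lemma~\ref{lem:corank} with parameter $r$, we can take $k\le Cr^{-1/5}R^d$.
\item By Lemma~\ref{lem:corank} with parameter $s$, we can take $l\le Cs^{-1/5}R^d=Cr^{-16/5}R^d$.
\end{enumerate}
Therefore
\[
\log\cN_\infty(P\cS,\eta_{2r})\le\log\cN(S,\eta)\le Ck\log r+Clr^3\le Cr^{-1/5}(\log r)R^d.
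\]
For large $r$ this is at most $r^{-1/6}R^d$.
\end{proof}

\begin{proposition}\label{prop:iterate}
In either case of Construction~\ref{con:red}, let $\cS$ be the set of all solutions in $U$, with no boundary condition imposed. If $r=2^jr_1$ for some integer $j\ge0$, and $r^{67}\le\ell$, then
\[
\cN_\infty(P\cS,\eta_r)\le\exp(C\ell^d).
\]
\end{proposition}

\begin{proof}
Assume that $\cS$ is nonempty, and write $E(r):=\log\cN_\infty(P\cS,\eta_r)$. Covering $\K$ separately in each cell gives $E(r_1)\le C\ell^d$.

Consider a subset of $P\cS$ of diameter at most $\eta_r$, and put $R:=r^{64}$. At most $C(\ell/R)^d$ cubes of the grid $R\Z^d$ have their $1$--neighbourhood in $U$. On each of them we refine to scale $\eta_{2r}$ by Proposition~\ref{prop:step}. The remaining cells lie within distance $CR$ of $\partial U$, so there are at most $CR\ell^{d-1}$ of them. On each of these we refine directly, using at most $e^{Cr^3}$ sets. Taking the product of all these covers gives
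\[
E(2r)\le E(r)+Cr^{-1/6}\ell^d+Cr^{67}\ell^{d-1}.
\]
Now sum over $r_1,2r_1,\dots,2^{j-1}r_1$. Both series are geometric, and the hypothesis $r^{67}\le\ell$ controls the second one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $L$ is an integer. Let $r=2^jr_1$ be minimal with $\eta_r\le\eta/4$. Then $r^{67}\le C(\log\frac1\eta)^{23}\le L$. Choose an integer $w\le C\log\frac1\eta\le L$ such that the bound in Lemma~\ref{lem:interior} is at most $\eta/4$ at distance at least $w$ from the boundary. Let $U:=(-w,L+w)^d$.

If $u,u'\in X$ and $\|Pu-Pu'\|_\infty\le\eta_r$ on $U$, then on $[0,L]^d$ we have
\[
|u-u'|\le|\Psi(Pu)-\Psi(Pu')|+\eta/2\le\eta.
\]
The theorem follows from Proposition~\ref{prop:iterate}, with $\ell=L+2w\le3L$.
\end{proof}

\subsection{Exponential bounds: the case of a bounded domain}
For a solution $u$ of the boundary value problem on $L\Omega$, define
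\[
\kappa(u):=\big\|(\Delta-\partial_zf(\cdot,u))^{-1}\big\|_{L^\infty\to L^\infty}.
\]
The inverse is taken with the given boundary condition. If it does not exist, then $u$ is degenerate and we set $\kappa(u)=\infty$. In the original variables, $\kappa(u)$ is the norm of the inverse of the linearization of \eqref{eq:main}.

\begin{theorem}\label{thm:count}
Let $f$ be admissible, $L\ge1$ and $\kappa\ge16$. The number of solutions of the Dirichlet or Neumann problem on $L\Omega$ with $\kappa(u)\le\kappa$ is at most:
\begin{enumerate}[(i)]
\item $\exp\big(CL^d(\log L+\log\log\kappa)\big)$, for every $d\ge2$;
\item $\exp\big(CL^d(1+L^{-1/335}\log\log\kappa)\big)$, for $d\in\{2,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use case (b) of Construction~\ref{con:red}, with $\ell=L$ and $w=0$. Let $\cS$ be the set of solutions to be counted. By \eqref{eq:zero}, $P$ is injective on $\cS$ and $\Phi$ vanishes on $P\cS$. For $u\in\cS$ and $y=Pu$, the function $v$ in \eqref{eq:lin2} satisfies the boundary condition. Hence
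\[
\|\xi\|_\infty\le\|\dot u\|_\infty\le(1+M\kappa)\|D\Phi(y)\xi\|_\infty.
\]
Thus, with $\tau:=1/(Cn\kappa)$, we have $\cork_\tau D\widetilde\Phi=0$ at all points corresponding to $P\cS$. If $z,z'\in B(0,1/2)$ are two distinct such points, then
\[
0=|\widetilde\Phi(z')-\widetilde\Phi(z)|\ge\tau|z'-z|-8|z'-z|^2,
\]
so $|z'-z|\ge\tau/8$.

Let $0<\sigma<1$, and consider a subset of $P\cS$ of diameter at most $\varrho\sigma/(1024\sqrt n)$ in the supremum norm. Centre \eqref{eq:normal} at one of its points, and suppose that $\cork_\sigma D\widetilde\Phi(0)\le k$. Apply Proposition~\ref{prop:cover} with $l=0$ and $\eta=\tau/16$. Each set of the resulting cover contains at most one point. So the subset has at most
\begin{equation}\label{eq:piece}
\big(Cn\log(Cn\kappa/\sigma)\big)^k
\end{equation}
elements.

For (i), take $\sigma=1/2$ and $k=n$. The set $P\cS$ is a union of at most $(Cn)^n$ subsets of the required diameter, and $n\le CL^d$.

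For (ii), we may assume that $L$ is large, since otherwise (i) suffices. Let $r=2^jr_1$ be maximal with $r^{67}\le L$, and take $\sigma=e^{-2r^2}$. Then $n\le Cr^{67d}$, so $\eta_r\le\varrho\sigma/(1024\sqrt n)$. By Proposition~\ref{prop:iterate}, $P\cS$ is a union of at most $\exp(CL^d)$ subsets of the required diameter. By Lemma~\ref{lem:corank}, we can take $k\le Cr^{-1/5}L^d\le CL^{d-1/335}$. The logarithm of \eqref{eq:piece} is then at most
\[
CL^{d-1/335}(\log L+\log\log\kappa),
\]
which proves (ii).
\end{proof}

\subsection{Exponential bounds: the case of typical data}
It remains to bound $\kappa(u)$. Since Theorem~\ref{thm:count} involves only $\log\log\kappa$, a crude bound suffices. In this subsection $d\ge2$ is arbitrary. To treat Theorems~\ref{thm:A} and~\ref{thm:C} together, we consider the Dirichlet or Neumann problem for
\begin{equation}\label{eq:beta}
\Delta u=f(x,u)+\beta(u)\,g_a(x/L)\quad\text{in }U:=L\Omega,
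\end{equation}
where either $\beta\equiv1$, or $m=1$ and $\beta(z)=z$. Fix $C_*\ge1$; constants may now depend on it. Call a solution \emph{regular} if $\mu:=\beta(u)$ satisfies
\begin{equation}\label{eq:regular}
e^{-C_*L}\le\mu(x)\le e^{C_*|x-x'|}\mu(x')\qquad\text{for all }x,x'\in U.
\end{equation}
If $\beta\equiv1$, every solution is regular.

The right side of \eqref{eq:beta} is bounded uniformly for all complex coefficients with $|a_\alpha|\le\sqrt m+1$. We enlarge $\Lambda$ accordingly and carry out case (b) of Construction~\ref{con:red}. This gives maps $\Psi(y,a)$ and $\Phi(y,a)$, jointly holomorphic in $y$ and any finite set of coefficients. Put
\[
J:=\lceil L^{4d+3}\rceil.
\]

\begin{lemma}\label{lem:poly}
Fix $\theta>0$, and let $L$ be sufficiently large. Let $\mu\le C$ satisfy \eqref{eq:regular}, and let $\varphi\in L^\infty(U;\R^m)$ with $\|\varphi\|_\infty\le M$. There is a polynomial $\pi(x)=\sum_{|\alpha|\le J}\dot a_\alpha(x/L)^\alpha/\alpha!$ such that
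\[
\|T(\mu\pi-\varphi)\|_\infty\le\theta,\qquad|\dot a|\le\exp(L^{4d+4}).
\]
\end{lemma}

\begin{proof}
Let $H$ be the heat kernel on $\R^d$ at time $\lambda:=L^{-4d}$. Put
\[
\psi:=H*(\mathbf 1_U\varphi/\mu),\qquad v:=T(\mu\psi-\varphi).
\]
By \eqref{eq:regular}, $|\mu\psi|\le C$ on $U$. So $|v|\le C$ and $\Lip(v)\le C$. Integration by parts and the symmetry of $H$ give
\[
\int_U|v|^2\le\int_U\langle\mu\psi-\varphi,v\rangle=\int_U\Big\langle\varphi,\frac{H*(\mathbf 1_U\mu v)}{\mu}-v\Big\rangle.
\]
For $x,x'\in U$, condition \eqref{eq:regular} implies
\[
\Big|\frac{\mu(x')}{\mu(x)}v(x')-v(x)\Big|\le C|x-x'|e^{C_*|x-x'|}.
\]
Separating the contributions of $U$ and its complement, we get
\[
\Big|\frac{H*(\mathbf 1_U\mu v)}{\mu}-v\Big|(x)\le C\sqrt\lambda+Ce^{-\dist(x,\partial U)^2/(8\lambda)}.
\]
Hence $\int_U|v|^2\le C\sqrt\lambda\,L^d=CL^{-d}$. For $x\in U$ and $s\le1$, the set $U\cap B(x,s)$ has measure at least $cs^d$. Since $v$ is bounded and Lipschitz, it follows that $\|v\|_\infty^{d+2}\le CL^{-d}$. Thus $\|v\|_\infty\le\theta/2$ for large $L$.

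Choose $R_0\ge1$ with $\Omega\subset[-R_0,R_0]^d$. The function $z\mapsto\psi(Lz)$ is entire, and
\[
|\psi(Lz)|\le Me^{C_*L}\exp\big(L^2|\operatorname{Im}z|^2/(4\lambda)\big).
\]
By Cauchy's inequalities, its Taylor coefficients satisfy $|c_\alpha|\le\exp(CL^{4d+2})(2R_0)^{-|\alpha|}$. Put $\dot a_\alpha:=\alpha!\,c_\alpha$ for $|\alpha|\le J$. For large $L$, the stated bound on $\dot a$ holds, and
\[
\|\mu(\pi-\psi)\|_{L^\infty(U)}\le\exp(CL^{4d+2})\sum_{|\alpha|>J}2^{-|\alpha|}\le\theta/2.\qedhere
\]
\end{proof}

\begin{proposition}[Quantitative nondegeneracy]\label{prop:sard}
There is $A$ such that, for all large $L$ and all $t\in[e^{-L},1]$, with probability at least $1-e^{-L}$ every regular solution of \eqref{eq:beta} satisfies $\kappa(u)\le\exp(L^A)$.
\end{proposition}

\begin{proof}
Freeze the coefficients with $|\alpha|>J$. All estimates below are uniform in them. Denote the remaining coefficients by $a\in[-t,t]^{n'}$, where $n'\le L^C$. Let $S\subset\R^n\times\R^{n'}$ be the set of pairs $(Pu,a)$ such that $u$ is a regular solution for $a$. It is compact by elliptic estimates, and $\Phi$ vanishes on it.

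\emph{Step 1: $D\Phi$ is onto at the points of $S$.} Fix such a point, and let $V$ be the derivative in $z$ of the right side of \eqref{eq:beta} at $u$. Given $\xi\in Y$ with $\|\xi\|_\infty\le1$, apply Lemma~\ref{lem:poly} with $\varphi:=(I-V)\xi$ and $\theta:=1/(6M+2)$. In the direction $(\xi,\dot a)$, the derivatives $\dot q$ of $q$ and $\dot\Phi$ of $\Phi$ satisfy
\begin{align*}
\dot q&=(1-P)T\big((I-V)\dot q\big)+(1-P)T(\varphi-\mu\pi),\\
\dot\Phi&=\xi-PT\big((I-V)\dot q\big)-PT(\varphi-\mu\pi).
\end{align*}
By \eqref{eq:h}, $\|\dot q\|_\infty\le3\theta$, and so $\|\dot\Phi-\xi\|_\infty\le(3M+1)\theta=1/2$. Repeating the argument on the error and summing a geometric series, we obtain an exact preimage of $\xi$, of Euclidean norm at most $2\sqrt n+2\exp(L^{4d+4})$. Hence, with $\gamma:=\exp(-L^{4d+5})$,
\begin{equation}\label{eq:onto}
|(D\Phi)^\top\nu|\ge\gamma|\nu|\qquad\text{on }S,\text{ for all }\nu\in\R^n.
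\end{equation}

\emph{Step 2: the volume of $S$.} By the Cauchy estimates, $\|D^2\Phi\|\le C\sqrt n$ within distance $\varrho/8$ of $S$. Cover $S$ by open balls of radius $\rho:=\gamma L^{-d}$ centred on $S$. We can do this with at most
\[
\big(C(n+n')/\rho\big)^{n+n'}\le\exp(L^{A_1})
\]
balls, for a constant $A_1$. For large $L$, on each ball $D\Phi$ differs from its value $D_0$ at the centre by at most $\gamma/4$. So the zero set of $\Phi$ in the ball is a manifold of dimension $n'$.

The difference $\zeta$ of two points of this manifold satisfies $|D_0\zeta|\le\gamma|\zeta|/4$. By \eqref{eq:onto}, the component of $\zeta$ orthogonal to $\ker D_0$ is at most $|\zeta|/4$. The projection of the manifold to $\ker D_0$ therefore has a $2$--Lipschitz inverse, and the manifold has volume at most $(4\rho)^{n'}\le1$.

\emph{Step 3: almost critical values.} For $0<\sigma\le\gamma/2$, let $S_\sigma\subset S$ be the set where the least singular value of $\partial_y\Phi$ is at most $\sigma$. At such a point there is a unit vector $\nu$ with $|(\partial_y\Phi)^\top\nu|\le\sigma$. By \eqref{eq:onto}, the vector $\nu':=(\partial_a\Phi)^\top\nu$ has norm at least $\gamma/2$. Every tangent vector $(\dot y,\dot a)$ to the zero set satisfies $|\langle\nu',\dot a\rangle|\le\sigma|\dot y|$.

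Thus the projection of the tangent space to $\R^{n'}$ has a singular value at most $2\sigma/\gamma$. Its other singular values are at most $1$. By the area formula and Step 2, the projection of $S_\sigma$ has Lebesgue measure at most $(2\sigma/\gamma)\exp(L^{A_1})$. The density of $a$ is $(2t)^{-n'}\le e^{Ln'}$. So, for $\sigma:=\exp(-L^{A_2})$ with $A_2$ a large constant, this projection has probability at most $e^{-L}$.

The corresponding event for the full sequence of coefficients is closed in the product topology, by the same compactness as for $S$. By Fubini's theorem it also has probability at most $e^{-L}$.

\emph{Step 4: return to the differential operator.} Suppose that $(Pu,a)\in S\setminus S_\sigma$, and that $v$ satisfies the boundary condition and $\Delta v-Vv=\zeta\in L^\infty$. Then $v=T((I-V)v)-T\zeta$. Put $\xi:=Pv$ and $\dot u:=(\partial_y\Psi)\xi$. We have
\begin{align*}
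v-\dot u&=(1-P)T\big((I-V)(v-\dot u)\big)-(1-P)T\zeta,\\
(\partial_y\Phi)\xi&=PT\big((I-V)(v-\dot u)\big)-PT\zeta.
\end{align*}
The first identity gives $\|v-\dot u\|_\infty\le3\|\zeta\|_\infty$. The second then gives $\|\xi\|_\infty\le C\sqrt n\,\sigma^{-1}\|\zeta\|_\infty$. Since $\|\dot u\|_\infty\le2\|\xi\|_\infty$, we conclude that
\[
\|v\|_\infty\le C\sqrt n\,\sigma^{-1}\|\zeta\|_\infty.
\]
The operator $T$ is compact on $L^\infty(U)$. By the Fredholm alternative, $\Delta-V$ is invertible, and $\kappa(u)\le\exp(L^{A_2+1})$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:sard} with $\beta\equiv1$. This gives (i). Then apply Theorem~\ref{thm:count}(ii) to the perturbed nonlinearity, with $\log\log\kappa=A\log L$. Since $L^{-1/335}\log L$ is bounded, (ii) follows. For $d\ge4$, Theorem~\ref{thm:count}(i) gives the bound stated in Remark~\ref{rem:limits}.
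\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $t_0\le1$ so that $|g_a|\le1/2$ on $\Omega$, and rescale \eqref{eq:LNT} to $L\Omega$.

First, positive solutions are bounded by a constant $M_0=M_0(\Omega,p)$. This follows from the usual blow--up argument. A sequence of solutions with maxima tending to infinity, rescaled at its maximum points, would have a subsequence converging to a bounded positive solution of $\Delta v+v^p=0$. The limit is defined on $\R^d$, or on a half--space with the Neumann condition, and reflection reduces the second case to the first. For $d=2$ there is no such solution, because positive superharmonic functions on the plane are constant. For $d=3$ and $1<p<5$ there is none by the theorem of Gidas and Spruck \cite{GS}.

We may thus take $\K:=[0,M_0]$, $f(z):=z-z^p$ and $\beta(z):=z$ in \eqref{eq:beta}. It remains to check that positive solutions are regular. Integrating the equation gives $\max u^{p-1}\ge1/2$. Moreover $|\Delta u|\le Cu$. Harnack's inequality holds uniformly up to the boundary, by flattening and even reflection. Together with the local gradient estimate, it gives $|\nabla u|\le Cu$. These facts imply \eqref{eq:regular} with $C_*=C_*(\Omega,p)$. Proposition~\ref{prop:sard} and Theorem~\ref{thm:count}(ii) now give the result.
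\end{proof}

We end by showing that the order of growth in Theorem~\ref{thm:A} is attained.

\begin{example}\label{ex:sharp}
Choose a smooth $\Z^d$--periodic function $\phi:\R^d\to[-2,1]$ that equals $1$ at the centres of the unit cubes, equals $-2$ near their boundaries, and has $\Delta\phi>0$ wherever $\phi=0$. A decreasing radial profile that is sufficiently convex at its zero will do. In the rescaled variables, let
\[
f(x,u):=u-\lambda\,\phi(x)\,u\,(4-u^2),\qquad\K:=[-2,2].
\]
Then
\[
\Delta\phi-f(x,\phi)=\Delta\phi-\phi+\lambda\phi^2(4-\phi^2).
\]
The function $\Delta\phi-\phi$ is positive wherever $\phi\in\{0,-2\}$. By compactness, for large $\lambda$ the right side is at least some $c_0\in(0,2]$.

Let $g$ be any forcing term with $|g|\le c_0$. Then $\phi$ and $-2$ are subsolutions of $\Delta u=f(x,u)+g$. Since $f$ is odd in $u$, the functions $-\phi$ and $2$ are supersolutions. Assign a sign to each closed unit cube of the grid contained in $L\Omega$. Let $\underline u$ equal $\phi$ on the positive cubes and $-2$ elsewhere. Let $\overline u$ equal $-\phi$ on the negative cubes and $2$ elsewhere. These are smooth, ordered sub-- and supersolutions for either boundary condition, so monotone iteration gives a solution between them.

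This solution is at least $1$ at the centres of the positive cubes, and at most $-1$ at the centres of the negative ones. Different assignments thus give different solutions, and there are at least $2^{cL^d}$ solutions for large $L$. The same construction on $\R^d$ gives $h(X)\ge\log2$, so the entropy in Theorem~\ref{thm:B} can be positive.
\end{example}

\begin{thebibliography}{AFMT15}

\bibitem[ADN59]{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I.
\emph{Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem[AWZ13]{AWZ}
W.~Ao, J.~Wei, and J.~Zeng.
An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem.
\emph{J. Funct. Anal.}, 265:1324--1356, 2013.

\bibitem[AM65]{AM}
M.~Artin and B.~Mazur.
On periodic points.
\emph{Ann. of Math. (2)}, 81:82--99, 1965.

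\bibitem[AFMT15]{AFMT}
M.~Asaoka, T.~Fukaya, K.~Mitsui, and M.~Tsukamoto.
Growth of critical points in one-dimensional lattice systems.
\emph{J. Anal. Math.}, 127:47--68, 2015.

\bibitem[BKe05]{BKe}
J.~Bourgain and C.~E. Kenig.
On localization in the continuous Anderson--Bernoulli model in higher dimension.
\emph{Invent. Math.}, 161:389--426, 2005.

\bibitem[BKl13]{BKl}
J.~Bourgain and A.~Klein.
Bounds on the density of states for Schr\"odinger operators.
\emph{Invent. Math.}, 194:41--72, 2013.

\bibitem[CM98]{CM}
T.~H. Colding and W.~P. Minicozzi~II.
Weyl type bounds for harmonic functions.
\emph{Invent. Math.}, 131:257--298, 1998.

\bibitem[CE99]{CE}
P.~Collet and J.-P. Eckmann.
Extensive properties of the complex Ginzburg--Landau equation.
\emph{Comm. Math. Phys.}, 200:699--722, 1999.

\bibitem[FT77]{FT}
C.~Foias and R.~Temam.
Structure of the set of stationary solutions of the Navier--Stokes equations.
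\emph{Comm. Pure Appl. Math.}, 30:149--164, 1977.

\bibitem[GS81]{GS}
B.~Gidas and J.~Spruck.
Global and local behavior of positive solutions of nonlinear elliptic equations.
\emph{Comm. Pure Appl. Math.}, 34:525--598, 1981.

\bibitem[Gro99]{Gromov}
M.~Gromov.
Topological invariants of dynamical systems and spaces of holomorphic maps.~I.
\emph{Math. Phys. Anal. Geom.}, 2:323--415, 1999.

\bibitem[GN12]{GN}
M.~Grossi and S.~Neves.
Exact multiplicity results for a singularly perturbed Neumann problem.
arXiv:1211.0569, 2012.

\bibitem[JT92]{JT}
D.~A. Jones and E.~S. Titi.
Determining finite volume elements for the 2D Navier--Stokes equations.
\emph{Phys. D}, 60:165--174, 1992.

\bibitem[KH07]{KH}
V.~Kaloshin and B.~R. Hunt.
Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms.~I.
\emph{Ann. of Math. (2)}, 165:89--170, 2007.

\bibitem[LRT24]{LRT}
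A.~Lerario, L.~Rizzi, and D.~Tiberio.
Quantitative approximate definable choices.
arXiv preprint, 2024.

\bibitem[Li97]{Li}
P.~Li.
Harmonic sections of polynomial growth.
\emph{Math. Res. Lett.}, 4:35--44, 1997.

\bibitem[LW99]{LW}
P.~Li and J.~Wang.
Counting massive sets and dimensions of harmonic functions.
\emph{J. Differential Geom.}, 53:237--278, 1999.

\bibitem[LNT88]{LNT}
C.-S. Lin, W.-M. Ni, and I.~Takagi.
Large amplitude stationary solutions to a chemotaxis system.
\emph{J. Differential Equations}, 72:1--27, 1988.

\bibitem[LNW07]{LNW}
F.-H. Lin, W.-M. Ni, and J.~Wei.
On the number of interior peak solutions for a singularly perturbed Neumann problem.
\emph{Comm. Pure Appl. Math.}, 60:252--281, 2007.

\bibitem[Mil64]{Milnor}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem[ST79]{ST}
J.-C. Saut and R.~Temam.
Generic properties of nonlinear boundary value problems.
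\emph{Comm. Partial Differential Equations}, 4:293--319, 1979.

\bibitem[Sma65]{Smale}
S.~Smale.
An infinite dimensional version of Sard's theorem.
\emph{Amer. J. Math.}, 87:861--866, 1965.

\bibitem[Yom91]{Yomdin}
Y.~Yomdin.
Local complexity growth for iterations of real analytic mappings and semicontinuity moduli of the entropy.
\emph{Ergodic Theory Dynam. Systems}, 11:583--602, 1991.

\bibitem[YC04]{YC}
Y.~Yomdin and G.~Comte.
\emph{Tame geometry with application in smooth analysis}.
Lecture Notes in Mathematics 1834, Springer, Berlin, 2004.

\bibitem[Zel03]{Zelik}
S.~Zelik.
Attractors of reaction-diffusion systems in unbounded domains and their spatial complexity.
\emph{Comm. Pure Appl. Math.}, 56:584--637, 2003.

\end{thebibliography}

\end{document}
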